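\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hu}{\mathsf{H}}
\DeclareMathOperator{\tr}{tr}

\title{When Dynamic Trace Estimation Needs a Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many matrix-vector products are needed to track the trace of a matrix through $m$ updates of Schatten-$p$ norm at most $\alpha$, with error $\eps$ and failure probability $\delta$ at each step. Woodruff, Zhang and Zhang (NeurIPS 2022) gave an algorithm with a $\log^{1+p}(1/\alpha)$ overhead. We show that the overhead can be removed if and only if $p>1$. For fixed $p\in(1,2]$ and $\alpha\ge\eps$, the query complexity is
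\[
\Theta\left((1+m\alpha)\Big(\frac{\sqrt{\log(1/\delta)}}{\eps}\Big)^{p}+(m+1)\frac{\log(1/\delta)}{\log\log(1/\delta)}\right).
\]
For a single matrix this formula also holds at $p=1$. It improves the known guarantee of Hutch++ and settles the adaptive complexity of static trace estimation.

For dynamic estimation with $p=1$, $\alpha\ge\eps$ and $m\alpha\ge1$, we prove that an additional factor $\sqrt{\log(1/\alpha)}$ in the first term is necessary. We also lower the known overhead from $\log^2(1/\alpha)$ to $\log^{3/2}(1/\alpha)$, and to $\log(1/\alpha)$ for symmetric matrices. The lower bounds allow adaptive real-valued queries.
\end{abstract}

\section{Introduction}

Hessians, matrix functions and powers of adjacency matrices are often cheap to apply to a vector and expensive to write down. Their traces must then be estimated from products $Ax$. The number of products used is the \emph{query complexity}. For an error $\eps$, a failure probability $\delta$ and an exponent $p\in[1,2]$, we write
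\[
L=\ln(1/\delta),\qquad s=(\sqrt L/\eps)^p,\qquad \lambda=L/\ln(eL).
\]

\paragraph{Static trace estimation.}
Hutchinson's estimator \cite{Hut90} averages random quadratic forms. The Hutch++ estimator of Meyer, Musco, Musco and Woodruff \cite{MMMW21} first removes a low-rank part of the matrix. It reaches error $\eps\|A\|_p$ with $O(s+L)$ queries \cite{MMMW21,WZZ22}. Woodruff, Zhang and Zhang \cite{WZZ22} proved that $\Omega(s)$ adaptive queries are needed for small $\eps$. The additive term is less well understood. Jiang, Pham, Woodruff and Zhang \cite{JPWZ21} proved an $\Omega(\lambda)$ bound for non-adaptive queries, and \cite{WZZ22} proved $\Omega(L/(B+\log L))$ for adaptive queries with $B$-bit entries.

\begin{quote}
\emph{Question 1: What is the exact dependence on $\delta$ when the queries are adaptive and real-valued?}
\end{quote}

\paragraph{Dynamic trace estimation.}
In the problem introduced by Dharangutte and Musco \cite{DM21}, the input is a sequence $A_0,\dots,A_m$ of real square matrices of arbitrary dimension, with
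\[
\|A_t\|_p\le1\qquad\text{and}\qquad\|A_t-A_{t-1}\|_p\le\alpha .
\]
As in \cite{WZZ22}, at time $t$ the algorithm may query any of $A_0,\dots,A_t$. It then outputs a number that must be within $\eps$ of $\tr A_t$ with probability at least $1-\delta$. Put $T=m\alpha$. The binary tree algorithm of \cite{WZZ22} uses
\[
O\Big((1+T)\log^{1+p}(1/\alpha)\big(\sqrt{\log(1/(\alpha\delta))}/\eps\big)^p+m\log(1/(\alpha\delta))\Big)
\]
queries, with a further factor $\min\{1,\alpha/\eps\}$ on the last term when $p=1$. Ideally one would pay for only one static estimate per unit of distance traveled. This gives a leading term $(1+T)s$, which was known to be attainable for $p=2$ \cite{DM21}.

\begin{quote}
\emph{Question 2: For which $p$ is the leading term $(1+T)s$, with no logarithmic overhead?}
\end{quote}

\subsection{Our Results}

Throughout, $m\ge0$, $0<\alpha\le1$, $0<\eps\le1/10$ and $0<\delta\le1/4$, and arithmetic is exact. Let $Q_p$ be the least worst-case number of queries that solves the dynamic problem. Let $Q_p^\top\le Q_p$ be the same quantity when products with $A_t^\top$ are also allowed. For symmetric inputs the two models coincide. Set
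\[
\beta=\max\{\alpha,\eps\},\qquad h=\log_2\big(2+\min\{T,1\}/\beta\big).
\]
The symbol $\lesssim$ hides an absolute constant, and $\lesssim_p$ hides one that depends only on $p$.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
\multicolumn{3}{|c|}{\textbf{Upper Bounds}}\\ \hline
\cite{DM21} & $Ts+m$ & $p=2$\\
\cite{WZZ22} & $Th^{1+p}(\sqrt{L+h}/\eps)^p+m(L+h)$ & $1\le p\le2$\\
\textbf{This work} & $Ts+m\lambda$ & fixed $1<p\le2$\\
\textbf{This work} & $Th^{3/2}s+m\lambda$ & $p=1$\\
\textbf{This work} & $Ths+m\lambda$ & $p=1$, symmetric or with transposes\\ \hline
\multicolumn{3}{|c|}{\textbf{Lower Bounds (Adaptive)}}\\ \hline
\cite{WZZ22} & $Ts$ & reduction given for $T=1$\\
\cite{WZZ22} & $mL/(B+\log L)$ & $B$-bit queries\\
\textbf{This work} & $Ts+m\lambda$ & $1\le p\le2$\\
\textbf{This work} & $T\sqrt h\,s+m\lambda$ & $p=1$\\ \hline
\end{tabular}
\caption{Dynamic trace estimation for $\alpha\ge\eps$ and $T\ge1$, up to constants. Here $h=\Theta(\log(2/\alpha))$.}
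\end{table}

\paragraph{Static trace estimation.}
The answer to Question 1 is that the additive term is $\lambda$.

\begin{theorem}[Static complexity]\label{thm:static}
For $m=0$ and every $p\in[1,2]$, both $Q_p$ and $Q_p^\top$ are $\Theta(s+\lambda)$. With this many Gaussian queries, Hutch++ has error at most $\eps\|A\|_p$ with probability at least $1-\delta$ on every square matrix $A$.
\end{theorem}

\paragraph{Dynamic trace estimation.}
The answer to Question 2 is: exactly for $p>1$.

\begin{theorem}[No overhead for $p>1$]\label{thm:p}
For $1<p\le2$,
\[
(1+T)s+(1+T/\beta)\lambda+m\ \lesssim\ Q_p^\top\le Q_p\ \lesssim_p\ (1+T)s+\lambda+m\min\{\lambda,\,1+L\alpha/\eps\}.
\]
The two sides have the same order if $\alpha\ge\eps$, if $\delta$ is constant, or if $p=2$.
\end{theorem}

\begin{theorem}[An overhead is necessary for $p=1$]\label{thm:one}
Let $p=1$ and $\Phi(\gamma)=(1+Th^{\gamma})s+(1+T/\beta)\lambda$. Then
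\[
\Phi(1/2)\lesssim Q_1^\top\lesssim\Phi(1)\qquad\text{and}\qquad Q_1\lesssim\Phi(3/2).
\]
\end{theorem}

For example, let $\alpha=\eps=1/m$ and let $\delta$ be constant. For symmetric matrices and $p=1$, the known range was $\Omega(m)$ to $O(m\log^{5/2}m)$. It is now $\Omega(m\sqrt{\log m})$ to $O(m\log m)$. Since $Q_p\ge Q_1$, this example also shows that the constant in Theorem~\ref{thm:p} must diverge as $p\to1$. All our lower bounds use symmetric matrices, and they hold even if the whole sequence can be queried from the start.

Two gaps remain. We do not determine the exponent of $h$ at $p=1$. For $1<p<2$ and $\alpha\ll\eps$, the two sides of Theorem~\ref{thm:p} can differ by a factor of at most $O(\log\log(1/\delta))$.

\subsection{Related work}

The dyadic decomposition, and the idea of skipping steps when $\alpha<\eps$, come from \cite{WZZ22}. We add the variances of independent estimates, as is done in \cite{DM21}. The Wigner instance is from \cite{JPWZ21,WZZ22}. The idea of a spike that all queries nearly miss is from \cite{JPWZ21}, and we extend it to adaptive queries. Linear interpolation of a static instance appears in \cite{DM21,WZZ22}, for $T=1$.

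Gokhale, Khodak and Silwal \cite{GKS26} recently extended the $p=2$ algorithm of \cite{DM21} to unequal and unknown step sizes. Their trace bounds concern the Frobenius norm. For $p<2$ we know of no earlier improvement on \cite{WZZ22}. Our lower bound for $p=1$ is related in spirit to the delocalization of hierarchical integer-valued Gaussian fields (see \cite{Gar23}), and it borrows the classical analogy between Gaussian fields and electrical networks. It uses no results from that literature.

\subsection{Organization}

Section~\ref{sec:prelim} lists the standard facts we use. Section~\ref{sec:alg} gives the algorithms. Sections~\ref{sec:static} and~\ref{sec:dyn} give the static and dynamic lower bounds. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

We write $\|A\|_p$ for the $\ell_p$ norm of the singular values, $\|A\|_F=\|A\|_2$, and $\|A\|$ for the operator norm. A Gaussian matrix has independent standard normal entries. The letters $c,C$ denote positive absolute constants that may change from line to line. The letter $K$ denotes a large absolute constant that is chosen last. We will use
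\begin{equation}\label{eq:lambda}
\lambda\ge1,\qquad \lambda\ln(e\lambda)\ge L/2,\qquad \sqrt L\le C\lambda^{4/5}.
\end{equation}

Hutchinson's estimator is $\Hu_b(R)=\tr(G^\top RG)/b$, where $G$ is a fresh Gaussian matrix with $b$ columns. To \emph{deflate $A$ with $b$ columns}, draw such a $G$, let $P$ be the orthogonal projection onto the range of $AG$, and form the residual $R=(I-P)A$. We use Hutch++ in the form $\Hu_b^{++}(A)=\tr(PA)+\Hu_b(R)$. It needs at most $3b$ products with $A$ and none with $A^\top$.

\begin{fact}[{\cite[Example 2.12]{BLM13}}]\label{fact:chaos}
For fixed square matrices $R_j$, independent estimators and $u>0$, with probability at least $1-2e^{-u}$,
\[
\Big|\sum_j(\Hu_{b_j}(R_j)-\tr R_j)\Big|\le2\Big(u\sum_j\frac{\|R_j\|_F^2}{b_j}\Big)^{1/2}+2u\max_j\frac{\|R_j\|}{b_j}.
\]
\end{fact}

This is the tail bound for a Gaussian quadratic form, applied to the symmetric part of a block diagonal matrix.

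\begin{fact}[{\cite[Theorem 9.1 and Propositions 10.1--10.4]{HMT11}}]\label{fact:hmt}
Let $G$ be Gaussian.
\begin{enumerate}
\item[(a)] If $F$ is $\ell$-Lipschitz in the Frobenius norm, then $\Pr[F(G)>\E F(G)+\ell u]\le e^{-u^2/2}$.
\item[(b)] $\E\|XGY\|_F^2=\|X\|_F^2\|Y\|_F^2$ and $\E\|XGY\|\le\|X\|\|Y\|_F+\|X\|_F\|Y\|$.
\item[(c)] If $G$ is $r\times b$ with $2\le r\le b-4$, then $\E\|G^\dagger\|_F^2=r/(b-r-1)$, and for $u\ge1$ we have $\Pr[\|G^\dagger\|>ue\sqrt b/(b-r+1)]\le u^{-(b-r)}$.
\item[(d)] Split an SVD $A=U\Sigma V^\top$ after the $r$ largest singular values, into blocks $\Sigma_1,\Sigma_2$ and $V_1,V_2$. Put $G_i=V_i^\top G$. If $G_1$ has full row rank, then the residual satisfies $\|R\|\le\|\Sigma_2\|+\|\Sigma_2G_2G_1^\dagger\|$. The same holds in the Frobenius norm.
\end{enumerate}
\end{fact}

A Wigner matrix is $W=(G+G^\top)/2$ for a square Gaussian $G$. It is a standard Gaussian vector in the space of symmetric matrices with the Frobenius inner product. In dimension $d$ we therefore have $\Pr[\|W\|_F>d+\sqrt{2L}]\le\delta$.

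\begin{fact}[{\cite[Lemma 3.4]{SER18}}]\label{fact:wigner}
Let an algorithm query a Wigner matrix $W$ adaptively, and let $P$ project onto the span of its queries. The transcript determines $W-(I-P)W(I-P)$. Given the transcript, $(I-P)W(I-P)$ is a Wigner matrix on the range of $I-P$.
\end{fact}

\section{Algorithms for Dynamic Trace Estimation}\label{sec:alg}

In this section, $k=\lceil\log_2\min\{m+1,1/\alpha\}\rceil$ and $n=2^k$.

\begin{theorem}[Weighted tree]\label{thm:tree}
For $1<p\le2$ we have $Q_p\lesssim_p(1+T)s+(m+1)\lambda$. For $p=1$ we have $Q_1\lesssim(1+Tk^{3/2})s+(m+1)\lambda$.
\end{theorem}

\begin{theorem}[Shared deflation]\label{thm:shared}
If $p=1$ and $\alpha\ge\eps/4$, then $Q_1^\top\lesssim(1+Tk)s+(m+1)\lambda$.
\end{theorem}

\subsection{Algorithms}

Divide the times $0,\dots,m$ into consecutive \emph{epochs} of $n$ times, the last possibly shorter. There are $1+\lfloor m/n\rfloor\le1+T$ epochs. A \emph{window} of level $\ell$, for $0\le\ell<k$, is an interval $J=(u2^\ell,(u+1)2^\ell]$ whose two endpoints lie in the same epoch. Put $\Delta_J=A_{(u+1)2^\ell}-A_{u2^\ell}$. Then $\|\Delta_J\|_p\le a_\ell:=2^\ell\alpha\le1$, and a product with $\Delta_J$ costs two queries. There are at most $m2^{-\ell}$ windows of level $\ell$.

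Each $A_t$ is the first matrix of its epoch plus at most one $\Delta_J$ per level, with every such $J$ ending by time $t$. Both algorithms estimate the traces of these summands and add the results. A window is processed when its right endpoint arrives, lower levels first. The first matrix of each epoch is handled by $\Hu^{++}_{b_*}$ with $b_*=\lceil K(s+\lambda)\rceil$.

\paragraph{Algorithm 1: weighted tree.}
Let $w_\ell=a_\ell^{(p-1)/2}$ and $w=\sum_{\ell<k}w_\ell$. For a window $J$ of level $\ell$, use $\Hu^{++}_{b_\ell}(\Delta_J)$ with
\[
b_\ell=\Big\lceil K\big(s\,a_\ell^p\,(w/w_\ell)^{p/2}+(\ell+2)\lambda\big)\Big\rceil .
\]

\paragraph{Algorithm 2: shared deflation.}
Here a window inherits the low-rank parts found in its two halves, and it deflates further only as needed. Assume $k\ge1$, since otherwise there are no windows. Let $q=\lceil K(k\alpha\sqrt L/\eps+\lambda)\rceil$. For a window $J$ of level $\ell$, set
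\begin{equation}\label{eq:params}
a=2^\ell,\qquad \theta=a/q,\qquad b=\lceil aq(1/k+a^{-1/4})\rceil .
\end{equation}
\begin{enumerate}
\item If $\ell=0$, let $S=\Delta_J/\alpha$. Otherwise let $S=R_{J_0}+R_{J_1}$, where $J_0,J_1$ are the halves of $J$.
\item Perform a \emph{round}: deflate $S$ with $b$ columns to get $R$, and compute $Z=\|RG'\|_F^2/b$ for a fresh Gaussian $G'$ with $b$ columns.
\item If $Z>3\theta$, set $S\leftarrow R$ and return to step 2.
\item Otherwise set $R_J=R$, and estimate $\tr\Delta_J$ by $\tr(\Delta_J-\alpha R_J)+\alpha\Hu_b(R_J)$.
\end{enumerate}
Each removed part $PS$ is computed from at most $b$ products with $S^\top$ and is stored. So $\Delta_J-\alpha S$ is always known explicitly, and steps 2 and 4 cost $O(b)$ queries each. Call $b$ the \emph{weight} of the round. If a round would bring the total weight in the epoch above $30nq$, the algorithm gives up and outputs $0$ for the rest of that epoch.

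\subsection{Analysis}

The improved dependence on $\delta$ comes from the following lemma. Deflation keeps its usual Frobenius guarantee except with probability $b^{-cb}$, where the standard analysis gives $e^{-cb}$.

\begin{lemma}[Superexponential tail]\label{lem:range}
Let $\|A\|_p\le a$ and $b\ge K$. With probability at least $1-b^{-cb}$, deflating $A$ with $b$ columns gives
\[
\|R\|_F\le Cab^{1/2-1/p}\qquad\text{and}\qquad\|R\|\le Cab^{1/5-1/p}.
\]
\end{lemma}

\begin{lemma}[Sums of Hutch++ estimates]\label{lem:sum}
Let $M_1,M_2,\dots$ be finitely many square matrices with $\|M_j\|_p\le x_j$, and let $b_j\ge Kj\lambda$. With probability at least $1-\delta/2$, independent estimates satisfy
\[
\Big|\sum_j(\Hu^{++}_{b_j}(M_j)-\tr M_j)\Big|\le C\Big(L\sum_jx_j^2b_j^{-2/p}\Big)^{1/2}.
\]
\end{lemma}

Taking one matrix and $b_1=b_*$ proves the upper bound in Theorem~\ref{thm:static}. For Algorithm 2, the point is that every repeated round is paid for by a decrease in nuclear norm.

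\begin{lemma}[One round]\label{lem:round}
Take the parameters \eqref{eq:params} and suppose $\|S\|_1\le a$. With probability at least $1-b^{-cb}$ the round is \emph{good}, meaning that
\begin{enumerate}
\item[(i)] $\|R\|\le Cab^{-4/5}$;
\item[(ii)] if $Z\le3\theta$, then $\|R\|_F^2\le5\theta$;
\item[(iii)] if $Z>3\theta$, then $\|R\|_1\le\|S\|_1-b/(20q)$.
\end{enumerate}
\end{lemma}

Appendix~\ref{app:alg} proves these lemmas and both theorems. It then treats small $\alpha$, which completes the upper bounds in Theorems~\ref{thm:p} and~\ref{thm:one}.

\section{Lower Bounds for Adaptive Trace Estimation}\label{sec:static}

In all lower bounds we assume that $L$ exceeds a large absolute constant. This loses nothing. The median of $O(1)$ runs lowers any $\delta\le1/4$ to a small constant, and $s$ and $\lambda$ change only by constant factors. We state hardness in a form that can be summed over many instances.

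\begin{definition}
An \emph{$(n,a)$-path} is a sequence of symmetric matrices $B_0=0,B_1,\dots,B_n$ with $\|B_t-B_{t-1}\|_p\le a$. A random sequence is \emph{$(n,a,q)$-hard} if both of the following hold.
\begin{enumerate}
\item It is an $(n,a)$-path with probability at least $1-\delta$.
\item If an algorithm with access to all the $B_t$ makes at most $q$ queries with probability at least $3/4$, then for some $t$ its estimate of $\tr B_t$ errs by more than $\eps$ with probability greater than $2\delta$.
\end{enumerate}
Probabilities are over both the input and the algorithm.
\end{definition}

\begin{lemma}[Wigner instance]\label{lem:wig}
There is a $(1,1,q)$-hard sequence with $q\gtrsim s$.
\end{lemma}

\begin{lemma}[Spiked instance]\label{lem:spike}
For every $a\ge10\eps$ there is a $(1,a,q)$-hard sequence with $q\gtrsim\lambda$.
\end{lemma}

The proofs are in Appendix~\ref{app:static}.

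\section{Lower Bounds for Dynamic Trace Estimation}\label{sec:dyn}

\subsection{Lower Bounds via a Direct Sum}

\begin{lemma}[Direct sum]\label{lem:direct}
Suppose there is an $(n,a,q)$-hard sequence with $\alpha\le a\le1/n$. Then $Q_p^\top\ge\frac q{16}\lfloor T/(4na)\rfloor$. If $n=1$, then also $Q_p^\top\ge q$, and hence $Q_p^\top\gtrsim(1+T/a)q$.
\end{lemma}

The proof is in Appendix~\ref{app:direct}. Apply it to Lemma~\ref{lem:wig}, and to Lemma~\ref{lem:spike} with $a=\max\{\alpha,10\eps\}$. For all $p\in[1,2]$ this gives
\begin{equation}\label{eq:basic}
Q_p^\top\gtrsim(1+T)s+(1+T/\beta)\lambda .
\end{equation}
The case $m=0$ completes Theorem~\ref{thm:static}.

For $p>1$, let $A_t=\pm\frac\alpha2N^{-1/p}I_N$ with independent uniform signs, where $N$ is so large that $|\tr A_t|>\eps$. Given that $A_t$ is never queried, its estimate is wrong with probability at least $1/2$. Each $A_t$ is therefore queried with probability at least $1/2$. So $Q_p^\top\ge m/2$, which completes the lower bound in Theorem~\ref{thm:p}.

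\subsection{Lower Bound via Nested Random Projections}

\begin{theorem}[Nested projections]\label{thm:flag}
Let $p=1$, let $k$ be an even integer larger than an absolute constant, and let $n=2^k$ and $a\ge n\eps$. There is an $(n,a,q)$-hard sequence of positive semidefinite matrices with $q\gtrsim na\sqrt{kL}/\eps$.
\end{theorem}

This implies the lower bound in Theorem~\ref{thm:one}. If $h$ is bounded, use \eqref{eq:basic}. Otherwise let $n$ be the largest power of $4$ with $4n^2\le\min\{T,1\}/\beta$, and put $a=n\beta$. Then $k\gtrsim h$ and $na\le\min\{T,1\}/4$. Lemma~\ref{lem:direct} gives $Q_1^\top\gtrsim T\sqrt{hL}/\eps$, which we combine with \eqref{eq:basic}.

The hard matrices are scaled projections onto a random increasing chain of subspaces, so the task is to estimate their ranks. We generate the chain from a binary tree of independent random rotations. Any adaptive algorithm can then be simulated from noisy measurements of the dimension at each node, together with exact values at a few nodes. We show that, given this information, a constant fraction of the $k$ levels each leave a constant amount of uncertainty in a typical rank.

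Since ranks are integers, we need a discrete measure of uncertainty. For a nonzero function $f:\Z\to[0,\infty)$, let $\kappa(f)$ be the least $\kappa\ge0$ such that
\[
f(u)^2\le(1+\kappa)f(u-1)f(u+1)\qquad\text{for all }u\in\Z .
\]
Set $\kappa(f)=\infty$ if there is no such number. This quantity does not change when $f$ is translated, reflected or multiplied by a positive constant. It behaves like a resistance, with products in series and convolutions in parallel.

\begin{lemma}[Series and parallel laws]\label{lem:kappa}\leavevmode
\begin{enumerate}
\item[(i)] If $\kappa(f)$ and $\kappa(g)$ are finite, then $1+\kappa(fg)\le(1+\kappa(f))(1+\kappa(g))$.
\item[(ii)] If $f$ and $g$ are summable, then $1/\kappa(f*g)\ge1/\kappa(f)+1/\kappa(g)$.
\item[(iii)] If $U$ has probability mass function $f$, then for all $z\in\R$ and $\eta\ge0$,
\[
\Pr[|U-z|>\eta]\ge\tfrac12\exp\big(-\kappa(f)(2\eta+1)^2/2\big).
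\]
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:kappa} and Theorem~\ref{thm:flag} are proved in Appendices~\ref{app:kappa} and~\ref{app:flag}.

\appendix

\section{Proof Details of Section~\ref{sec:alg}}\label{app:alg}

\subsection{Proof of Lemmas~\ref{lem:range} and~\ref{lem:sum}}

\begin{proof}[Proof of Lemma~\ref{lem:range}]
Let $r=\lfloor b/2\rfloor$. If $A$ has rank at most $r$, then $R=0$ almost surely. Otherwise we use Fact~\ref{fact:hmt}(d), in which $G_1$ and $G_2$ are independent Gaussian matrices. We have
\[
\|\Sigma_2\|\le ar^{-1/p},\qquad \|\Sigma_2\|_F^2\le\|\Sigma_2\|^{2-p}a^p\le a^2r^{1-2/p}.
\]
By Fact~\ref{fact:hmt}(c) with $u=b^{1/10}/(2e)$, we have $\|G_1^\dagger\|\le b^{-2/5}$ except with probability $b^{-cb}$. Next consider
\[
F(G_1)=\sum_{i=1}^r\max\{\sigma_i(G_1),b^{2/5}\}^{-2}.
\]
The vector of singular values is a $1$-Lipschitz function of the matrix. Each summand is $2b^{-6/5}$-Lipschitz in $\sigma_i$, so $F$ is $2b^{-7/10}$-Lipschitz. Also $\E F\le\E\|G_1^\dagger\|_F^2\le2$. Hence $F\le3$ except with probability $\exp(-b^{7/5}/8)$. On both events, $\|G_1^\dagger\|_F^2=F\le3$.

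Fix such a $G_1$. Apply Fact~\ref{fact:hmt}(a,b) to $G_2$ with $u=b^{3/5}$. Except with probability $2\exp(-b^{6/5}/2)$,
\begin{align*}
\|\Sigma_2G_2G_1^\dagger\|_F&\le\sqrt3\,\|\Sigma_2\|_F+b^{1/5}\|\Sigma_2\|\le Cab^{1/2-1/p},\\
\|\Sigma_2G_2G_1^\dagger\|&\le\sqrt3\,\|\Sigma_2\|+b^{-2/5}\|\Sigma_2\|_F+b^{1/5}\|\Sigma_2\|\le Cab^{1/5-1/p}.
\end{align*}
Fact~\ref{fact:hmt}(d) finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
By \eqref{eq:lambda}, $b_j\ln b_j\ge KjL/2$. So all residuals $R_j$ satisfy Lemma~\ref{lem:range}, except with probability $\sum_je^{-cKjL/2}\le\delta/4$. Condition on such residuals. The error is $\sum_j(\Hu_{b_j}(R_j)-\tr R_j)$. Using \eqref{eq:lambda} again,
\[
\frac{\|R_j\|_F^2}{b_j}\le Cx_j^2b_j^{-2/p},\qquad
\frac{L\|R_j\|}{b_j}\le CLx_jb_j^{-4/5-1/p}\le C\sqrt L\,x_jb_j^{-1/p}.
\]
Apply Fact~\ref{fact:chaos} with $u=3L$, for which $2e^{-u}\le\delta/4$.
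\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}

Fix $t$ and apply Lemma~\ref{lem:sum} to the summands of $A_t$. Give the first matrix of the epoch index $1$ and level $\ell$ index $\ell+2$, and treat absent levels as zero matrices. Since $s^{2/p}=L/\eps^2$,
\[
Lb_*^{-2/p}+\sum_{\ell<k}La_\ell^2b_\ell^{-2/p}\le K^{-2/p}\eps^2\Big(1+\sum_{\ell<k}\frac{w_\ell}w\Big)\le\frac{2\eps^2}K .
\]
So the error is at most $\eps$ with probability at least $1-\delta$.

The first matrices of the epochs cost $O((1+T)(s+\lambda))$ queries, and $T\le m$. For the windows, note that $a_\ell^{p-1}w_\ell^{-p/2}=w_\ell^{2-p/2}\le w_\ell$. Their cost is at most a constant times
\[
\sum_{\ell<k}m2^{-\ell}b_\ell\lesssim Ts\,w^{p/2}\sum_{\ell<k}a_\ell^{p-1}w_\ell^{-p/2}+m\lambda\le Ts\,w^{1+p/2}+m\lambda .
\]
Finally, $w=k$ if $p=1$, and $w\le(1-2^{-(p-1)/2})^{-1}$ if $p>1$. \qed

\subsection{Proof of Lemma~\ref{lem:round}}

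The parameters \eqref{eq:params} satisfy
\begin{equation}\label{eq:ineq}
q\le b\le3aq,\qquad aq\le kb,\qquad aq\le b^{4/3}.
\end{equation}
Let $\rho=Cab^{-4/5}$ be the operator norm bound of Lemma~\ref{lem:range}, which gives (i). Note that $\rho^2/\theta\le Cb^{-4/15}$.

\paragraph{The test.}
Suppose $\|R\|\le\rho$. We have $Z=\Hu_b(R^\top R)$. By Fact~\ref{fact:chaos} with $u=b^{6/5}$, except with probability $2e^{-u}$,
\[
\big|Z-\|R\|_F^2\big|\le2b^{1/10}\rho\|R\|_F+2b^{1/5}\rho^2\le\tfrac14\|R\|_F^2+6b^{1/5}\rho^2\le\tfrac14(\|R\|_F^2+\theta).
\]
This gives (ii). It also shows that $Z>3\theta$ implies $\|R\|_F^2\ge2\theta$.

\paragraph{The decrease in nuclear norm.}
Let $X$ be a square matrix, $M=(XX^\top)^{1/2}$, and $v$ a unit vector. Then
\begin{equation}\label{eq:drop}
\begin{split}
\|(I-vv^\top)X\|_1&\le\|(I-vv^\top)M^{1/2}\|_F\|M^{1/2}\|_F\\
&=\sqrt{(\tr M-v^\top Mv)\tr M}\le\|X\|_1-\tfrac12v^\top Mv .
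\end{split}
\end{equation}
Reveal the columns $g_1,\dots,g_b$ used in the deflation one at a time. Let $X_j$ be the residual after $j$ columns, so $X_0=S$ and $X_b=R$. Then $X_j=(I-vv^\top)X_{j-1}$ with $v=X_{j-1}g_j/\|X_{j-1}g_j\|$, unless $X_{j-1}g_j=0$, in which case nothing changes. No singular value increases at any step.

Let $\sigma_i$ be the singular values of $X_{j-1}$. Call step $j$ \emph{active} if $\sum_i\min\{\sigma_i,\rho\}^2\ge2\theta$. Consider an active step and condition on the earlier columns. The coordinates $\gamma_i$ of $g_j$ in the right singular basis of $X_{j-1}$ are independent standard normals. Put
\[
Y=\sum_{\sigma_i\ge1/q}\min\{\sigma_i,\rho\}^2\gamma_i^2,\qquad Y'=\sum_{\sigma_i<1/q}\sigma_i^2\gamma_i^2 .
\]
By \eqref{eq:drop}, the nuclear norm decreases by at least
\[
\frac12\cdot\frac{\sum_i\sigma_i^3\gamma_i^2}{\sum_i\sigma_i^2\gamma_i^2}\ge\frac1{2q}\cdot\frac Y{Y+Y'}.
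\]
Now $\E Y'\le a/q=\theta$, and therefore $\E Y\ge\theta$. Also $\operatorname{Var}Y\le2\rho^2\,\E Y$ and $\operatorname{Var}Y'\le2\theta/q^2$. By Chebyshev's inequality, $Y\ge\theta/2$ and $Y'\le2\theta$, except with probability
\[
8\rho^2/\theta+2/(aq)\le Cb^{-4/15}.
\]
When both inequalities hold, the decrease is at least $1/(10q)$. Otherwise we say that the active step fails. The probability that at least $b/2$ steps are active and fail is at most $2^b(Cb^{-4/15})^{b/2}\le b^{-cb}$.

If $\|R\|\le\rho$ and $\|R\|_F^2\ge2\theta$, then all $b$ steps are active, by monotonicity of the singular values. Outside the exceptional events above, $Z>3\theta$ thus forces a total decrease of at least $b/(20q)$. \qed

\subsection{Proof of Theorem~\ref{thm:shared}}

The cap on the total weight limits the windows of each epoch to $O(nq)$ queries. Since $k\ge1$, we have $m\ge1$ and $n\le2(m+1)$. So all windows together cost $O(mq)=O(Tks+m\lambda)$ queries. The first matrices of the epochs cost $O((1+T)(s+\lambda))$.

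For correctness, fix an epoch. Deflation never increases the nuclear norm, so $\|S\|_1\le2^\ell$ holds in every round at level $\ell$. The epoch has at most $30n$ rounds. By Lemma~\ref{lem:round}, all are good except with probability $30\cdot2^kq^{-cq}$. This is at most $\delta/4$, because $q\ge Kk/4$ and $q\ln q\ge KL/2$.

Assume all rounds are good. We claim that the algorithm does not give up. Consider the sum of the nuclear norms of the current matrix $S$ and of all residuals not yet merged into a parent. Each level-$0$ window adds at most $1$ to this sum, and merges and rounds do not increase it. Each round with $Z>3\theta$ lowers it by at least $b/(20q)$. Such rounds therefore have total weight at most $20nq$. Each window has at most one other round, counting a round that is about to be performed. These have total weight at most
\[
\sum_{\ell<k}n2^{-\ell}\big(2^\ell q(1/k+2^{-\ell/4})+1\big)\le10nq .
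\]
This proves the claim.

Condition on the rounds. By Lemma~\ref{lem:round}, \eqref{eq:lambda} and \eqref{eq:ineq}, every window satisfies
\[
\frac{\|R_J\|_F^2}b\le\frac{5a}{qb}\le\frac{5k}{q^2},\qquad
\frac{L\|R_J\|}b\le CL\,\frac kq\,b^{-4/5}\le\frac{Ck\sqrt L}q .
\]
At most $k$ windows contribute at time $t$. By Fact~\ref{fact:chaos} with $u=3L$, their total error is at most $C\alpha k\sqrt L/q\le\eps/2$, except with probability $\delta/4$. By Lemma~\ref{lem:sum}, the first matrix of the epoch adds error at most $\eps/2$, except with probability $\delta/2$. \qed

\subsection{Small Steps}

If $\alpha\ge\eps/4$, then $m\le4T/\beta$, $k\lesssim h$ and $\lambda\le4L\alpha/\eps$. In this case Theorems~\ref{thm:tree} and~\ref{thm:shared} already give the upper bounds in Theorems~\ref{thm:p} and~\ref{thm:one}.

Suppose $\alpha<\eps/4$ and let $g=\lfloor\eps/(2\alpha)\rfloor$. Run the algorithms on $A_0,A_g,A_{2g},\dots$ with parameters $\eps/2$ and $\delta/2$. This sequence has step bound $g\alpha\in[\eps/4,\eps/2]$. It has $\lfloor m/g\rfloor\le4T/\eps$ updates, its value of $T$ is no larger than before, and its tree has depth $O(h)$.

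For $p=1$, output the most recent estimate. The trace has moved by at most $g\alpha\le\eps/2$ since then. This proves the upper bounds in Theorem~\ref{thm:one}.

For $p>1$, add $\Hu_b(A_j-A_{j-1})$ for each update $j$ since the most recent estimate, with $b=\lceil KL\alpha/\eps\rceil$. By Fact~\ref{fact:chaos}, except with probability $\delta/4$, the extra error is at most $2\sqrt{3Lg\alpha^2/b}+6L\alpha/b\le\eps/2$. The extra cost is $O(m(1+L\alpha/\eps))$, which also dominates $T\lambda/\eps$. Theorem~\ref{thm:p} follows by using the cheaper of this method and Algorithm 1.

\section{Proof Details of Section~\ref{sec:static}}\label{app:static}

\subsection{Proof of Lemma~\ref{lem:wig}}

Let $W$ be a Wigner matrix of dimension $d=\lfloor s/16\rfloor$. Put $\nu=d^{1/p-1/2}(d+\sqrt{2L})$, $B_1=W/\nu$ and $q=d/2$. Since $\|W\|_p\le d^{1/p-1/2}\|W\|_F$, we have $\|B_1\|_p\le1$ with probability at least $1-\delta$.

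Given a transcript with at most $q$ queries, $\tr W$ is Gaussian with variance at least $d/2$, by Fact~\ref{fact:wigner}. Since $d^{1/p}\le\sqrt L/(4\eps)$,
\[
\frac{\eps\nu}{\sqrt{d/2}}=\sqrt2\,\eps d^{1/p}+2\eps\sqrt L\,d^{1/p-1}\le\sqrt L .
\]
The failure probability is therefore at least $\frac34\Pr[|N(0,1)|>\sqrt L]$. This exceeds $2e^{-L}$ for large $L$. \qed

\subsection{Proof of Lemma~\ref{lem:spike}}

Let $d=\lceil L\rceil$ and $q=\lfloor L/(10\ln d)\rfloor$. Draw independently a Wigner matrix $W$ of dimension $d$, a uniform unit vector $u$ and a uniform bit $\xi$. Set
\[
M=d^2uu^\top,\qquad X=W+\xi M,\qquad B_1=\frac a{2d^2}X .
\]
With probability at least $1-\delta$ we have $\|W\|_F\le2d$, and then $\|W\|_1\le2d^{3/2}\le d^2/10$. On this event $\|B_1\|_p\le a$ and $|\tr B_1-\xi a/2|\le a/20$.

Suppose an algorithm makes at most $q$ queries with probability at least $3/4$, and fails with probability at most $2\delta$. Let $P$ project onto the span of its queries. Put $\Pi Y=Y-(I-P)Y(I-P)$, which defines an orthogonal projection on symmetric matrices. Let $\mathcal E$ be the event that there are at most $q$ queries, the output is at most $a/4$, and $\|\Pi X\|_F\le2d$. This event is determined by the transcript, in which we include the algorithm's coins. Since $\eps\le a/10$,
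\[
\Pr[\mathcal E\mid\xi=0]\ge\tfrac12-5\delta\ge\tfrac14,\qquad \Pr[\mathcal E\mid\xi=1]\le5\delta .
\]

For fixed $u$, the likelihood ratio of $X$ under $\xi=1$ against $\xi=0$ is $\exp(\langle M,X\rangle-\|M\|_F^2/2)$. The likelihood ratio of the transcript is the conditional expectation of this quantity under $\xi=0$. By Fact~\ref{fact:wigner}, it equals
\[
\Lambda_u=\exp\big(\langle\Pi M,\Pi X\rangle-\|\Pi M\|_F^2/2\big).
\]
We have $\|\Pi(uu^\top)\|_F^2=1-\|(I-P)u\|^4\le2\|Pu\|^2$. So if $\|Pu\|\le d^{-3}$, then $\|\Pi M\|_F\le\sqrt2/d$, and $\Lambda_u\ge e^{-3}$ on $\mathcal E$.

For every fixed $P$ of rank at most $q$ we have $\Pr_u[\|Pu\|\le d^{-3}]\ge0.3\,d^{-5q}$. To see this, write $u=g/\|g\|$ with $g$ Gaussian, in a basis whose first $q$ vectors span a space containing the range of $P$. It suffices that $|g_i|\le d^{-4}$ for $i\le q$ and $|g_d|\ge1$. Consequently
\[
\Pr[\mathcal E\mid\xi=1]=\E\big[\mathbf 1_{\mathcal E}\,\E_u\Lambda_u\,\big|\,\xi=0\big]\ge c\,d^{-5q}\ge c\,e^{-L/2}.
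\]
This exceeds $5\delta$ for large $L$, a contradiction. \qed

\section{Proof Details of Section~\ref{sec:dyn}}

\subsection{Proof of Lemma~\ref{lem:direct}}\label{app:direct}

Take a correct dynamic algorithm with $Q$ queries. Let $J=\lfloor T/(4na)\rfloor$ and assume $J\ge1$. Draw $J$ independent copies of the hard sequence, each conditioned on being an $(n,a)$-path. Traverse each copy from $B_0$ to $B_n$ and back, dividing every step into $\lceil a/\alpha\rceil$ equal parts. This takes at most $4Jna/\alpha\le m$ updates, and we pad with zero matrices. All norms are at most $na\le1$, so the input is valid.

Each query can be answered with at most two queries to one copy. Some fixed copy therefore receives at most $2Q/J$ queries in expectation. Given a single instance, put it in that position and sample the other copies privately. Conditioned on the instance being a path, the resulting algorithm fails with probability at most $\delta$ at each time. Under the same conditioning, it exceeds $16Q/J$ queries with probability at most $1/8$. Removing the conditioning adds at most $\delta\le1/8$ to each of these probabilities. Hardness now forces $16Q/J>q$.

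If $n=1$, run the algorithm on the constant sequence $A_t=B_1$, stopping it after $Q$ queries. It fails with probability at most $2\delta$, so $Q>q$. \qed

\subsection{Proof of Lemma~\ref{lem:kappa}}\label{app:kappa}

Part (i) is immediate. Note that $\kappa(f)<\infty$ forces $f$ to be positive everywhere. Also, a summable $f$ has $\kappa(f)>0$, since a positive log-convex function on $\Z$ is not summable.

For (ii), let $F=f*g$. If $\kappa(f)$ is finite, then Cauchy--Schwarz gives
\[
F(u)\le\sum_vg(v)\sqrt{(1+\kappa(f))f(u-v-1)f(u-v+1)}\le\sqrt{(1+\kappa(f))F(u-1)F(u+1)} .
\]
By symmetry, this settles (ii) unless both values are finite. In that case fix $\tau\in[0,1]$ and put
\[
\psi(x,y)=\tau\frac{f(x+1)}{f(x)}+(1-\tau)\frac{g(y+1)}{g(y)} .
\]
With sums over $x+y=u-1$, we have $F(u)=\sum f(x)g(y)\psi(x,y)$. Apply Cauchy--Schwarz and expand the square:
\begin{align*}
F(u)^2&\le F(u-1)\sum f(x)g(y)\psi(x,y)^2\\
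&\le F(u-1)F(u+1)\big[\tau^2(1+\kappa(f))+2\tau(1-\tau)+(1-\tau)^2(1+\kappa(g))\big].
\end{align*}
Thus $\kappa(F)\le\tau^2\kappa(f)+(1-\tau)^2\kappa(g)$. Take $\tau=\kappa(g)/(\kappa(f)+\kappa(g))$.

For (iii), assume that $\kappa=\kappa(f)$ is finite and let $j=\lfloor2\eta\rfloor+1$. The second differences of $\ln f$ are at least $-\kappa$. Summing them gives $f(u)^2\le e^{\kappa j^2}f(u-j)f(u+j)$, and so
\[
f(u)\le\tfrac12e^{\kappa j^2/2}\big(f(u-j)+f(u+j)\big).
\]
Sum over the integers in $[z-\eta,z+\eta]$. This interval and its translates by $\pm j$ are pairwise disjoint. Hence $\pi=\Pr[|U-z|>\eta]$ satisfies $1-\pi\le\frac12e^{\kappa j^2/2}\pi$, which gives the claim. \qed

\subsection{Proof of Theorem~\ref{thm:flag}}\label{app:flag}

\paragraph{The instance.}
Let
\[
r=\lfloor a\sqrt{kL}/(80\eps)\rfloor\ge\lfloor n\sqrt{kL}/80\rfloor,\qquad q=nr/10^4 .
\]
Let $\mu$ be the law of independent integers $d_1,\dots,d_n$ with $\Pr[d_i=u]\propto e^{-(u-r)^2/24}$. Call $d$ \emph{regular} if $|d_i-r|\le r/2$ for all $i$. The probability that $d$ is not regular is at most $Cne^{-r^2/96}\le\delta$.

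Draw $d$ from $\mu$ conditioned on regularity. Put $D_t=d_1+\dots+d_t$ and $N=D_n$. Let $P_t$ project onto the first $D_t$ vectors of a uniformly random orthonormal basis of $\R^N$. Set $B_t=\frac a{2r}P_t$, padded with zeros to dimension $2nr$. This is always an $(n,a)$-path. Estimating $\tr B_t$ to within $\eps$ means estimating $D_t$ to within $\eta=2r\eps/a$, and
\begin{equation}\label{eq:eta}
2\eta+1\le\sqrt{kL}/10 .
\end{equation}
Suppose, for a contradiction, that an algorithm makes at most $q$ queries with probability at least $3/4$, and fails with probability at most $2\delta$ at every $t$.

\paragraph{Step 1: a tree of rotations.}
Identify the nodes of a complete binary tree with the dyadic intervals $J\subseteq\{1,\dots,n\}$. Write $J_0,J_1$ for the left and right children of $J$. Put $d_J=\sum_{i\in J}d_i$ and $E_J=\R^{d_J}$. For each internal node take an independent Haar-random isometry $O_J:E_J\to E_{J_0}\oplus E_{J_1}$.

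For $t\in J$ define a projection $P_t^J$ on $E_J$ recursively. At a leaf it is the identity. At an internal node, with $(z_0,z_1)=O_Jz$, let
\[
P_t^Jz=\begin{cases}O_J^\top(P_t^{J_0}z_0,\,0)&\text{if }t\in J_0,\\[2pt] O_J^\top(z_0,\,P_t^{J_1}z_1)&\text{if }t\in J_1.\end{cases}
\]
The projections at the root are nested and have ranks $D_t$, and their joint law is rotation invariant. We may therefore take them to be the $P_t$. A query to $P_t$ needs one product with $O_J$ and one with $O_J^\top$, for each internal node $J\ni t$.

We sample the $O_J$ lazily, in the standard way. At each moment $O_J$ is known on a subspace $V$, with image $V'$. The restrictions $V^\perp\to V'^\perp$ are still Haar-random and independent over $J$. To compute $O_Jz$ for $z\notin V$, draw a standard Gaussian vector in $E_{J_0}\oplus E_{J_1}$, project it onto $V'^\perp$ and normalize. Declare the result to be the image of the normalized component of $z$ in $V^\perp$. Products with $O_J^\top$ are handled in the same way, with a Gaussian vector in $E_J$.

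Let $Q_J$ count the queries whose time lies in $J$. If $J$ has parent $J'$, the number of Gaussian vectors drawn in $E_J$ is at most
\begin{equation}\label{eq:draws}
Q_J+Q_{J'}\le2Q_{J'} .
\end{equation}

\paragraph{Step 2: simulation without the dimensions.}
At a non-root node $J$, every vector that occurs is a linear combination of the Gaussian vectors drawn in $E_J$. The procedure only forms linear combinations and inner products of these vectors. It can therefore be run in their Gram--Schmidt coordinates. In those coordinates, for $j<d_J$, draw number $j+1$ consists of $j$ standard normals followed by $\sqrt{X_{J,j}}$. Here $X_{J,j}\sim\chi^2_{d_J-j}$, and all these variables are independent given $d$.

Consider a simulator that is given $N$ and the numbers
\[
X_{J,j}\qquad\text{for all non-root }J\text{ and }0\le j<\lfloor r|J|/24\rfloor .
\]
Knowing $N$, it handles vectors at the root explicitly. It can produce the first $\lfloor r|J|/24\rfloor$ draws at $J$ without knowing $d_J$. If it needs more, it \emph{opens} $J$. It is then told $d_J$, and it generates all further draws at $J$ from its own coins. This reproduces exactly the joint law of $d$ and the algorithm's run.

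Call a leaf \emph{covered} if it lies in an opened node. The root does not count as opened. By \eqref{eq:draws}, the parent $J'$ of an opened node has $Q_{J'}>r|J'|/96$. The maximal such parents are disjoint. Hence, on a run with at most $q$ queries,
\begin{equation}\label{eq:covered}
\text{at most }96q/r\le n/100\text{ leaves are covered.}
\end{equation}

\paragraph{Step 3: a modified experiment.}
To use Lemma~\ref{lem:kappa}, we need likelihoods that are positive on all of $\Z$. So draw $d$ from $\mu$ without conditioning, and let $X_{J,j}$ have density
\[
\frac{x^{(d_J-j)/2-1}e^{-x/2}}{Z_{J,j}(d_J)}\qquad\text{on }[r|J|/8,\infty),
\]
where $Z_{J,j}$ is the normalizing constant. This is defined for every real value of $d_J$. Run the same simulator. It halts and outputs zeros if it is told a dimension $d_J$, including $N$, outside $[r|J|/2,3r|J|/2]$.

For regular $d$, the new law of the $X_{J,j}$ is the old law conditioned on $X_{J,j}\ge r|J|/8$ for all $J,j$. We have $d_J-j\ge r|J|/4$ and $\Pr[\chi^2_\nu<\nu/2]\le e^{-\nu/16}$. For large $k$, the conditioning thus removes probability at most
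\[
\sum_Jr|J|e^{-r|J|/64}\le2nre^{-r/64}\le1/100 .
\]
In the modified experiment, therefore, at most $q$ queries are made with probability at least $(1-\delta)(3/4-1/100)\ge1/2$. For each $t$, the estimate of $D_t$ errs by more than $\eta$ with probability at most $\delta+2\delta/0.99\le4\delta$. We work in this experiment from now on.

\paragraph{Step 4: the posterior.}
Condition on the simulator's view, which consists of its coins, $N$, the $X_{J,j}$ and the opened values. Each decision to open a node depends only on what has already been seen. So the posterior of $d$ is proportional to $\prod_Jf_J(d_J)$, with the following factors. At the root and at opened nodes, $f_J$ is the indicator of the known value. At the other nodes,
\[
f_J(u)=\prod_j\frac{X_{J,j}^{u/2}}{Z_{J,j}(u)},
\]
with an additional factor $e^{-(u-r)^2/24}$ if $J$ is a leaf. Each $f_J$ is bounded almost surely. Indeed, restricting the integral $Z_{J,j}(u)$ to $x\ge X_{J,j}$ for $u\ge0$, and to $x\le X_{J,j}$ for $u<0$, bounds it below by a positive multiple of $X_{J,j}^{u/2}$.

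We have $(\ln Z_{J,j})''(u)=\frac14\operatorname{Var}(\ln X)$, where $X$ has the density above with $d_J=u$. The variable $y=\ln X$ has a density $e^{-V(y)}$ on a half-line, with $V''(y)=e^y/2\ge r|J|/16$. By the Brascamp--Lieb inequality \cite{BL76}, a density $e^{-V}$ on an interval with $V''\ge v>0$ has variance at most $1/v$. Thus $(\ln Z_{J,j})''\le4/(r|J|)$. For an unopened non-root node this gives $(\ln f_J)''\ge-1/6-1/12=-1/4$, and hence
\begin{equation}\label{eq:third}
\kappa(f_J)\le e^{1/4}-1\le1/3 .
\end{equation}

Define $F_J=f_J$ at leaves, and $F_J=f_J\cdot(F_{J_0}*F_{J_1})$ at internal nodes. These functions are summable, and $F_J(u)$ is the total weight of the configurations in the subtree of $J$ with $d_J=u$. Let $\phi_J$ be the fraction of leaves of $J$ that lie in no opened node contained in $J$. We claim that for non-root $J$,
\begin{equation}\label{eq:subtree}
\kappa(F_J)\le1/\phi_J .
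\end{equation}
There is nothing to prove if $\phi_J=0$, so assume $\phi_J>0$, which means that $J$ is unopened. For a leaf, use \eqref{eq:third}. For an internal node, induction and Lemma~\ref{lem:kappa}(ii) give $\kappa(F_{J_0}*F_{J_1})\le1/(\phi_{J_0}+\phi_{J_1})=1/(2\phi_J)$. Then part (i) gives
\[
\kappa(F_J)\le\frac43\Big(1+\frac1{2\phi_J}\Big)-1=\frac13+\frac2{3\phi_J}\le\frac1{\phi_J}.
\]

\paragraph{Step 5: uncertainty accumulates over the levels.}
Fix $t$. Let $J^0\supset J^1\supset\dots\supset J^k=\{t\}$ be the path from the root to $t$, and let $S^i=J^{i-1}\setminus J^i$ be the siblings along it. Then $D_t$ is $d_t$ plus the sum of $d_{S^i}$ over the siblings to the left of $t$.

Condition further on $d_{J^0},d_{J^2},\dots,d_{J^k}$. The variables $U_i=d_{S^{2i-1}}$, for $1\le i\le k/2$, are now independent. The mass function of $U_i$ is proportional to
\begin{equation}\label{eq:pair}
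F_{S^{2i-1}}(u)\;f_{J^{2i-1}}(d_{J^{2i-2}}-u)\;F_{S^{2i}}(d_{J^{2i-2}}-d_{J^{2i}}-u).
\end{equation}
If $S^{2i-1}$ and $S^{2i}$ lie on the same side of $t$, they contribute a constant to $D_t$. If they lie on opposite sides, they contribute $\pm U_i$ plus a constant.

Call $i$ \emph{useful} for $t$ if these two siblings lie on opposite sides and each has at most half of its leaves covered. Then $J^{2i-1}$, which contains $S^{2i}$, is unopened. By \eqref{eq:third}, \eqref{eq:subtree} and Lemma~\ref{lem:kappa}(i), the function \eqref{eq:pair} has $1+\kappa\le3\cdot\frac43\cdot3=12$.

Suppose $t$ has at least $k/8$ useful indices. By Lemma~\ref{lem:kappa}(ii), the conditional law of $D_t$ has $\kappa\le88/k$. The estimate is determined by the view. By part (iii) and \eqref{eq:eta}, it errs by more than $\eta$ with conditional probability at least $\frac12e^{-0.44L}$.

Finally, fix a view with at most $q$ queries and choose $t$ uniformly. Each $S^i$ is a uniform node of depth $i$. By \eqref{eq:covered}, it is more than half covered with probability at most $2/100$. Two consecutive siblings lie on opposite sides with probability $1/2$. So the expected fraction of useful indices is at least $0.46$. It follows that for at least a quarter of the times $t$, at least a quarter of the $k/2$ indices are useful.

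Averaged over $t$, the failure probability in the modified experiment is thus at least
\[
\tfrac12\cdot\tfrac14\cdot\tfrac12\,e^{-0.44L}.
\]
For large $L$ this exceeds $4\delta$, which contradicts Step 3. \qed

\end{document}
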